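\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Pair Hamiltonian for resonant fermions in a deep optical lattice at arbitrary filling, scattering length, and resonance width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive, with an error bound, the low-energy Hamiltonian of spin-balanced fermions with a zero-range Feshbach interaction in a deep cubic optical lattice. For any scattering length, any resonance width, and any filling up to two atoms per site, the low-lying spectrum is that of hard-core pairs with nearest-neighbor tunneling. Both parameters of this model come from the two-particle band structure. The error per pair is smaller than the pair tunneling by a power of the lattice depth, with exponent $3/4$ at a broad unitary resonance. The intersite repulsion of the attractive Hubbard model is absent in this limit. We also determine the depth dependence of the pair tunneling, which changes form when the binding energy equals half a vibrational quantum.
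\end{abstract}

\maketitle

Fermionic atoms in an optical lattice allow pairing to be followed from weak attraction through the unitary regime to tightly bound molecules. To compare such experiments with lattice theories of superfluidity, one must know which lattice Hamiltonian they realize. For weak interactions it is the Hubbard model. Close to a Feshbach resonance the interaction energy reaches the band gap, and the Hubbard model fails already for two atoms~\cite{Buechler}.

Wall and Carr~\cite{WC} addressed this problem with the Fermi Resonance Hamiltonian (FRH), which couples lowest-band atoms to dressed molecules obtained from the exact two-particle solution. Their derivation assumes that three or more atoms rarely meet. It is therefore restricted to low density, and it gives no estimate of the many-body error. Removing the assumption is delicate. A pair moves at second order in the atomic tunneling $t$, and neighboring pairs exchange atoms at the same order. Deciding which process dominates requires the prefactors of exponentially small quantities, with all bands included.

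In this Letter, we remove the low-density assumption for paired fermions in a deep lattice. We prove that the two-particle band determines every low-lying many-body level, at all fillings from one pair to the band insulator. We also prove a gap to all other states and find the exponent of the pair tunneling. The theorem is asymptotic in the lattice depth and allows the system size to grow exponentially with the square root of the depth.

Earlier work led to XXZ models of pairs, either within the lowest band~\cite{CH} or by projecting each site onto four states~\cite{Duan}. The error of these truncations was not bounded, and the energy cost of triple occupancy in Ref.~\cite{Duan} was assumed. Other treatments are accurate for two particles~\cite{Buechler,WO,Adlong}. Ohashi~\cite{Ohashi} found that a pair tunnels by dissociating at intermediate coupling and intact at strong coupling; we locate this change exactly. For many particles with zero-range interactions, Goto~\cite{Goto} recently proved stability and the existence of the thermodynamic limit in free space. We know of no earlier error bound for a many-body lattice model at resonance.

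\emph{Model and two-particle solution.} The potential is $V(\mathbf{x})=V_0\sum_\mu\sin^2(\pi x_\mu/a)$ on a torus of $L^3$ cells. We set $\hbar=m=\omega=1$, where $\hbar\omega=2\sqrt{V_0E_R}$ is the vibrational quantum and $E_R$ the recoil energy. The lattice spacing then becomes the large parameter:
\begin{equation}
a=\pi(V_0/E_R)^{1/4},\quad S=2a^2/\pi^2,\quad t\asymp ae^{-S}.
\end{equation}
Here $S$ is the barrier action and $\asymp$ means equality up to bounded factors. The two-channel Hamiltonian is
\begin{align}
H={}&\textstyle\int d\mathbf{z}\,\big[\sum_\sigma c^\dagger_\sigma h c_\sigma+m^\dagger h_Mm\big]\nonumber\\
&-g\textstyle\int d\mathbf{z}\,\big[m^\dagger c_\dn c_\up+\mathrm{h.c.}\big],\label{H}
\end{align}
with $h=-\frac12\nabla^2+V-3e_1$ and $h_M=-\frac14\nabla^2+2V-6e_1+\nu_0$. The constant $e_1$ puts the bottom of the atomic band at zero.

We regularize Eq.~\eqref{H} on a fine cubic mesh with nearest-neighbor dispersion $\epsilon_{\mathbf k}$. The scattering length $a_s$ and range $r_B$ are fixed by
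\[
\frac{\nu_0}{g^2}=\int\!\frac{d\mathbf{k}}{(2\pi)^3}\frac1{2\epsilon_{\mathbf k}}-\frac1{4\pi a_s},\qquad r_B=\frac{4\pi}{g^2}.
\]
The mesh spacing goes to zero first, and our bounds hold on every sufficiently fine mesh. For a broad resonance, $r_B=0$, we let $g\to\infty$ together with the cutoff. Particle numbers count a molecule as one atom of each spin.

A two-particle state $\Phi=(\alpha,\phi)$ has an open-channel part $\alpha(\mathbf x,\mathbf y)$ and a closed-channel part $\phi(\mathbf z)$. Its \emph{contact amplitude} $\xi=g\phi$ stays finite as $g\to\infty$. In one harmonic well, the ground state $\Phi^{\rm h}$ has energy $-\beta$, where $\beta>0$ solves~\cite{Busch}
\begin{equation}
\sqrt2\,\frac{\Gamma(\beta/2)}{\Gamma(\beta/2-1/2)}+r_B\left(\beta-\tfrac32\right)=\frac1{a_s}.\label{beta}
\end{equation}
A broad unitary resonance has $\beta=1$. In the lattice this level becomes the lowest band $E_{\mathbf K}$ of the two-particle Hamiltonian $H_2$, which is the band computed in Refs.~\cite{Buechler,WC}. We need two of its Fourier coefficients,
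\begin{equation}
\bar E=\frac1{L^3}\sum_{\mathbf K}E_{\mathbf K},\quad
t_p=-\frac1{L^3}\sum_{\mathbf K}E_{\mathbf K}\cos K_xa.
\end{equation}

\emph{Pair Hamiltonian.} Let $b_i$ be hard-core bosons, and let
\begin{equation}
H_{\rm eff}=\bar E\sum_ib_i^\dagger b_i-t_p\sum_{\langle i,j\rangle}(b_i^\dagger b_j+b_j^\dagger b_i).\label{Heff}
\end{equation}
We compare $H$ at $N_\up=N_\dn=N$ with $H_{\rm eff}$ for $N$ bosons. Their eigenvalues, in increasing order, are $\mathcal E_k$ and $\mathcal E_k^{\rm eff}$.

\textbf{Theorem.} \emph{Fix $1/a_s\in\mathbb R$ and $r_B\ge0$ in oscillator units. There is $c>0$ such that, for every $\varepsilon>0$ and all sufficiently large $a$, the following holds for $3\le L\le e^{ca^2}$ and $1\le N\le L^3$. For $k\le\binom{L^3}{N}$,}
\begin{equation}
|\mathcal E_k-\mathcal E_k^{\rm eff}|\le N\,t^2a^{-4\beta+\varepsilon}.\label{main}
\end{equation}
\emph{All other eigenvalues of $H$ exceed $N\bar E+c$. Moreover,}
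\begin{equation}
t^2a^{-\min(2\beta,1)-\varepsilon}\le t_p\le t^2a^{-\min(2\beta,1)+\varepsilon}.\label{tp}
\end{equation}

The error per pair, in units of $t_p$, is thus at most $a^{-\max(2\beta,4\beta-1)+2\varepsilon}$. It vanishes in the deep-lattice limit for every scattering length and width. At a broad unitary resonance, $t_p=(t^2/\hbar\omega)(V_0/E_R)^{-1/4+o(1)}$, and the relative error is at most $(V_0/E_R)^{-3/4+o(1)}$.

The proof is in the supplementary material, but the exponents have a simple interpretation. An atom needs an imaginary time $2\ln a$ to cross a barrier. A pair that is broken for this long loses a factor $a^{-2\beta}$. Pair tunneling breaks one pair, since its two atoms can cross during the same interval. Exchange between neighbors breaks two pairs, and so costs $a^{-4\beta}$. A pair can also cross intact, with the amplitude $t^2/a$ of a point molecule. This process takes over at $\beta=1/2$. For a broad resonance that point is $a_s\approx-0.96$ oscillator lengths, on the BCS side.

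The result differs qualitatively from Hubbard physics. At strong attraction the Hubbard model reduces to Eq.~\eqref{Heff} plus a repulsion $2t_p\sum_{\langle i,j\rangle}n_in_j$~\cite{Micnas}. This term makes superfluid and checkerboard order degenerate at half filling. It also raises the energy of the filled lattice above $N\bar E$ by $6t_pN$, whereas Eq.~\eqref{main} gives $o(t_p)N$. Hence a Hubbard model fitted to the two-particle band misses the many-body energy at leading order in $t_p$. The anisotropy of the XXZ models of Refs.~\cite{CH,Duan} must tend to zero. The limit is the XX model, which has off-diagonal long-range order at half filling~\cite{KLS}.

The theorem has three restrictions. First, we have not computed its constants, so it does not certify a particular depth such as $12E_R$. Second, it is not uniform as $\beta\to0$, and it does not conflict with Hubbard behavior when $\beta\ln a\ll1$. Third, it treats the paired branch only. Unpaired atoms, which the FRH retains, lie above the gap.

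In summary, paired fermions in a deep lattice realize the XX model at every filling, scattering length, and resonance width. Its parameters are those of the exact two-particle band. All effects of three or more atoms, other than the hard core, are bounded by Eq.~\eqref{main}.

\begin{center}
\textbf{\large Supplementary material}
\end{center}

\section{Conventions and single-particle estimates}

Constants $c,C>0$ may depend on $a_s$, $r_B$, and auxiliary parameters, but not on $a$, $L$, $N$, or the mesh. We call a quantity \emph{small} if it is $O(L^Ce^{-c_0a^2})$ for a fixed $c_0>0$. We call it \emph{negligible} if it is $e^{-2S}$ times a small quantity. The constant in the condition $L\le e^{ca^2}$ is chosen last, so that all small quantities decay exponentially in $a^2$.

We derive two-particle estimates in the continuum and use them on the mesh. This is legitimate because, at fixed $a$ and $L$, the two-particle resolvent converges in norm. For $V=0$ the convergence follows by Fourier transformation, and $V$ is a bounded perturbation. Center-of-mass derivatives commute with the interaction and $V$ is smooth, so $\xi(\mathbf z)$ and $\|\alpha(\cdot,\mathbf z)\|$ also converge uniformly.

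Let $V_1(x)=(a^2/2\pi^2)\sin^2(\pi x/a)$ and $h_1=-\frac12\partial^2+V_1-e_1$. We have $V_1''\le1$, $V_1\le x^2/2$, and $e_1=\frac12+O(a^{-2})$. Put
\[
D(x)=\textstyle\int_0^x\sqrt{2V_1},\qquad v(x)=1+\mathrm{dist}(x,a\mathbb Z),
\]
so that $D(a)=S$.

For fixed $s>0$, let $\psi_s$ be the positive Floquet solution of $h_1\psi_s=-s\psi_s$ that decays to the right, with $\psi_s(0)=1$. Near each well its shape tends to the decaying parabolic cylinder function. Between wells the Liouville--Green theorem~\cite{Olver} gives $\psi_s\asymp Q^{-1/4}\exp(-\int\sqrt Q)$ with $Q=2(V_1-e_1+s)$. Since $\int dx/\sqrt{2V_1}=\ln\tan(\pi x/2a)$, we obtain
\begin{equation}
\psi_s(x)\asymp e^{-D(x)}\times\begin{cases}v^{-s},&0\le x\le a/2,\\ a^{1-2s}v^{s-1},&a/2\le x\le a.\end{cases}\label{wkb}
\end{equation}
The Floquet multiplier is therefore $\psi_s(a)\asymp ta^{-2s}$, and $\psi_s(x')\le C\psi_s(x)$ for $x'\ge x$. The periodic ground state $u$, normalized in one period, likewise obeys $u\asymp e^{-D}$ on $[0,a/2]$.

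Let $q_\tau(x,y)$ be the kernel of $e^{-\tau h_1}$ on the line. The kernel $G_\tau$ of $e^{-\tau h}$ is a product of three such factors, summed over periodic images.

\textbf{Lemma 1.} \emph{(i) The probability density $p(y)=e^{-s\tau}q_\tau(x,y)\psi_s(y)/\psi_s(x)$ is at most $C(1+\tau^{-1/2})$. This also holds for $s=0$ with $\psi_0=u$, on the line or on the ring.}

\emph{(ii) Let $x,y$ lie in a fixed bounded interval and let $\tau\le3\ln a$. Then $q_\tau(x,y)\ge c$ for $\tau\ge1$, and $q_\tau(x,a+y)\ge ct$ for $\tau\ge2\ln a+C$.}

\emph{Proof.} (i) In the Feynman--Kac formula, write each path as a straight line plus a Brownian bridge. Since $V_1''\le1$, the logarithm of its weight has second derivative at least $-1/\tau-\tau/3$ in $y$. Such a bound survives positive superposition, because sums of log-convex functions are log-convex. Both $\psi_s$ and $q_\tau$ for $\tau>1$ are superpositions of $q_1$. Thus $(\ln p)''\ge-C(1+1/\tau)$. Around its maximum, $p$ then lies above a Gaussian of this curvature, and $\int p=1$ gives the claim.

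(ii) The first bound follows by comparison with the harmonic oscillator. For the second, put $T=2\ln a$. Expressing the Green's function through $\psi_s$ gives
\[
\textstyle\int_0^\infty e^{-s\tau}q_\tau(x,a+y)\,d\tau\asymp te^{-sT}.
\]
Consider the integral with $s=2$. The estimates for $s=1$ and $s=3$ show that the region $|\tau-T|>C_1$ contributes at most a fraction $Ce^{-C_1}$ of it. For large fixed $C_1$, the integral of $q_\tau$ over $|\tau-T|\le C_1$ is therefore at least $ct$. The semigroup property and the first bound complete the proof. $\square$

\section{Localized pair states}

A function of the atomic positions commutes with the interchannel coupling if a molecule is treated as two coincident atoms. The IMS localization formula and Agmon's identity~\cite{HS} therefore apply in their usual form. Write $\mathcal C=g^2\int m^\dagger m$ for the contact operator. Subtracting $\mathcal C$ only shifts $1/a_s$, so for two particles $\mathcal C\le H_2+C$.

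Following the single-well method of Ref.~\cite{HS}, we weaken the attraction in all wells but one. Fix a smooth radial bump $\zeta\ge0$ supported in the unit ball, and set
\[
H_2^{(i)}=H_2+g^2\zeta_i,\qquad \zeta_i(\mathbf z)=\textstyle\sum_{k\ne i}\zeta(\mathbf z-\mathbf R_k),
\]
where $\zeta_i$ acts on the closed channel.

IMS localization leaves four kinds of region. If both atoms are near well $i$, the local problem tends to the harmonic one. If both are near another well, its energy exceeds $-\beta+c$. If they are near different wells, its energy is at least $-o(1)$. If one atom is a distance $R$ from all wells, its energy is at least $cR^2-C$. Hence $H_2^{(i)}$ has a positive, normalized, gapped ground state $\Phi_i=(\alpha_i,\xi_i/g)$ that tends to $\Phi^{\rm h}$. Its energy is $E_*=-\beta+o(1)$.

Define $d_i(\mathbf x)=\sum_\mu D(|x_\mu-R_{i\mu}|)$, with distances taken on the torus. Then $d_i+d_j\ge S|i-j|$, where $|i-j|$ counts lattice steps. We abbreviate $\alpha_{i\mathbf z}=\alpha_i(\cdot,\mathbf z)$ and $\rho_i(\mathbf z)=\|\alpha_{i\mathbf z}\|^2$.

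\textbf{Lemma 2.} \emph{For every $\lambda<1$,}
\begin{gather}
\|e^{\lambda[d_i(\mathbf x)+d_i(\mathbf y)]}\Phi_i\|\le C,\nonumber\\
\xi_i\le Ce^{-2\lambda d_i},\qquad \rho_i\le Ce^{-2\lambda d_i}.\label{agmon}
\end{gather}
\emph{For neighbors $i,j$ and every $\delta>0$,}
\begin{equation}
\Big(\int\!\sqrt{\rho_i\rho_j}\Big)^2+\int\!\rho_i\rho_j+\int\!\xi_i^2\rho_j\le C\eta^2,\label{eta}
\end{equation}
\emph{where $\eta=ta^{-2\beta+7\delta}$.}

\emph{Proof.} Take $\lambda<\lambda'<1$. Use the Agmon weight $W$ obtained from $\lambda'[d_i(\mathbf x)+d_i(\mathbf y)]$ by replacing $V_1$ with $(V_1-K)_+$. It satisfies $W\ge\lambda[d_i(\mathbf x)+d_i(\mathbf y)]-C$. For large fixed $K$, the localization above shows that $H_2^{(i)}-\frac12|\nabla W|^2-E_*\ge c$, apart from a bounded term supported near well $i$. Agmon's identity then bounds both the norm and the energy of $e^W\Phi_i$. Hence it also bounds $\|e^W\xi_i\|$.

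The derivative $\nabla_{\mathbf x}+\nabla_{\mathbf y}$ commutes with the interchannel coupling. Applying it twice to the eigenvalue equation produces only source terms with coefficients $O(1+d_i)$. The same argument therefore bounds two derivatives of $\xi_i$ in weighted norm. Sobolev's inequality on unit balls gives the pointwise bound on $\xi_i$, after an arbitrarily small decrease of $\lambda$.

The open-channel equation reads
\begin{equation}
\alpha_i=\textstyle\int_0^\infty d\tau\,e^{\tau E_*}G_\tau\xi_iG_\tau,\label{alpha}
\end{equation}
where $\xi_i$ acts by multiplication. Put well $i$ at the origin and well $j$ on the first axis. We may assume $s=\beta-3\delta>0$. Set
\[
\Omega_i(\mathbf z)=\psi_s(|z_1|)\psi_\delta(|z_2|)\psi_\delta(|z_3|),
\]
and let $\Omega_j$ be its translate. By Eq.~\eqref{wkb}, $\xi_i\le C\Omega_i$. Lemma 1(i) and $\int p^2\le\sup p$ then give
\[
\|\xi_iG_\tau(\cdot,\mathbf z)\|\le C(1+\tau^{-3/4})e^{(\beta-\delta)\tau}\Omega_i(\mathbf z).
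\]
Periodic images only add a geometric series. Since $\|G_\tau\|\le1$, Eq.~\eqref{alpha} yields $\sqrt{\rho_i}\le C\Omega_i$. This completes Eq.~\eqref{agmon}.

Finally, Eq.~\eqref{wkb} gives
\[
\psi_s(z)\psi_s(a-z)\asymp ta^{-2s}/v(z),\qquad 0\le z\le a,
\]
and the product $\Omega_i\Omega_j$ decays rapidly away from the bond. Its supremum and its integral are thus at most $Cta^{-2s}\ln a\le C\eta$. This proves Eq.~\eqref{eta}. $\square$

From now on $\lambda$ is fixed so close to 1 that factors $e^{C(1-\lambda)S}$ can be absorbed into small quantities.

The same Agmon argument applies to the periodic ground state of $H_2$, using the distance to the nearest well. Call a point \emph{far} if it is more than $a/9$ from every well. Let $\mathcal N_{\rm far}$ and $\mathcal C_{\rm far}$ be the atom number and the contact in the far region. The ground states of $H_2$ and of $H_2-\mathcal N_{\rm far}-\mathcal C_{\rm far}$ have small weight and small contact there. Smooth truncation then shows that the following energies all differ from $E_{\mathbf 0}$ by small amounts: $E_*$, the lowest level of $H_2-\mathcal N_{\rm far}-\mathcal C_{\rm far}$, and the lowest Dirichlet level in a ball of radius $a/4$ about a well.

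Let $\Phi_i'$ be $\Phi_i$ restricted to both atoms within $a/9$ of well $i$, and normalized. It differs by a small vector both from $\Phi_i$ and from the Dirichlet ground state.

\section{Repulsion within one well}

We first bound the many-body energy by two-particle energies. In free space with a single channel, the resulting stability bound is Goto's~\cite{Goto}, who proved it by spin-reflection positivity~\cite{Lieb}. We need a two-channel version with a remainder. It uses the square root of the density matrix, as in M\"uller's functional~\cite{Mueller}.

For a normalized state $\Psi$, let $\gamma_\up$ be the one-body density matrix of the up atoms, and let $\gamma_\dn$ be the transpose of that of the down atoms. Define
\begin{gather*}
\phi(\mathbf z)=\|m(\mathbf z)\Psi\|,\qquad Y_{\mathbf z}=m(\mathbf z)\Psi/\phi(\mathbf z),\\
A_{\mathbf z}(\mathbf x,\mathbf y)=\langle Y_{\mathbf z},c_\dn(\mathbf y)c_\up(\mathbf x)\Psi\rangle,
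\end{gather*}
with $Y_{\mathbf z}=0$ where $\phi=0$. Because $\|c^\dagger(f)\|=\|f\|$, we have $A_{\mathbf z}A_{\mathbf z}^\dagger\le\gamma_\up$ and $A_{\mathbf z}^\dagger A_{\mathbf z}\le\gamma_\dn$. The square root is operator monotone, so the polar decomposition of $A_{\mathbf z}$ gives
\[
0\le M_{\mathbf z}=\begin{pmatrix}\sqrt{\gamma_\up}&-A_{\mathbf z}\\-A_{\mathbf z}^\dagger&\sqrt{\gamma_\dn}\end{pmatrix}\le2.
\]
Let $\Delta(\mathbf z)\ge0$ be the expectation of $M_{\mathbf z}$ in the vector $(\delta_{\mathbf z},\delta_{\mathbf z})$.

The interaction energy is $-2g\int\phi\,\mathrm{Re}\,A_{\mathbf z}(\mathbf z,\mathbf z)$. The molecular energy is at least $\langle\phi,h_M\phi\rangle$, since $h_M$ has nonpositive off-diagonal elements~\cite{HO}. With $\Phi_\sigma=(\sqrt{\gamma_\sigma},\phi)$ we obtain
\begin{equation}
\langle H\rangle\ge\tfrac12\textstyle\sum_\sigma\langle\Phi_\sigma,H_2\Phi_\sigma\rangle+\int g\phi\,\Delta,\label{pair}
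\end{equation}
where $\|\Phi_\sigma\|^2=N_\sigma$. This holds for any one-body potential and any position-dependent detuning. In particular, for $n$ atoms in total,
\begin{equation}
H\ge nE_{\mathbf 0}/2,\qquad \mathcal C\le H+Cn.\label{stab}
\end{equation}

\textbf{Lemma 3.} \emph{Confine $n=n_\up+n_\dn$ atoms to a ball of radius $a/4$ about a well. For large $a$, unless $(n_\up,n_\dn)$ is $(0,0)$ or $(1,1)$,}
\[
H-nE_{\mathbf 0}/2\ge c(1+\mathcal C).
\]

\emph{Proof.} By Eq.~\eqref{stab} it suffices to bound the left side below by $cn$. By Eq.~\eqref{pair} it is at least $c\sum_\sigma\|\Phi_\sigma^\perp\|^2$, where $\perp$ denotes the part orthogonal to the two-particle ground state. Since $\gamma_\sigma\le1$ and $\alpha^{\rm h}\ne0$, the parallel part has norm at most $C(1+\|\Phi_\sigma^\perp\|)$. Thus $n_\sigma\le C(1+\|\Phi_\sigma^\perp\|^2)$, which settles large $n$.

For each of the finitely many remaining cases, suppose that the excess energy tends to zero along a sequence with $a\to\infty$. Then $\Phi_\sigma\to\sqrt{n_\sigma}\,\Phi^{\rm h}$ and $g\phi\to\sqrt{n_\sigma}\,\xi^{\rm h}$ in $L^2$, for both spins. Hence $n_\up=n_\dn\ge2$.

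The $\gamma_\sigma$ converge in trace norm. The molecules either disappear ($r_B=0$) or have a convergent density and bounded kinetic energy. A subsequence of the states therefore converges strongly, to a state $\Psi_\infty$ with $\gamma_\sigma=n_\up(\alpha^{\rm h})^2\ne0$.

Since $\xi^{\rm h}>0$, the remainder in Eq.~\eqref{pair} forces $\Delta(\mathbf z)\to0$ almost everywhere along a further subsequence. Write $\alpha_{\mathbf z}=\alpha^{\rm h}(\cdot,\mathbf z)$. From $M_{\mathbf z}^2\le2M_{\mathbf z}$, both $A_{\mathbf z}\delta_{\mathbf z}$ and $A_{\mathbf z}^\dagger\delta_{\mathbf z}$ tend to $\sqrt{n_\up}\,\alpha_{\mathbf z}$. Also $\|c_\sigma(\mathbf z)\Psi\|\to\sqrt{n_\up}\,\|\alpha_{\mathbf z}\|$. Thus the inequality
\[
|\langle c^\dagger_\up(\alpha_{\mathbf z})Y_{\mathbf z},c_\dn(\mathbf z)\Psi\rangle|\le\|\alpha_{\mathbf z}\|\,\|c_\dn(\mathbf z)\Psi\|
\]
is saturated in the limit, and so is its spin-reversed partner. Saturation means that $c_\sigma(\mathbf z)\Psi$ becomes parallel to $c^\dagger_{-\sigma}(\alpha_{\mathbf z})Y_{\mathbf z}$, and that $c_\sigma(\alpha_{\mathbf z})Y_{\mathbf z}\to0$. For almost every $\mathbf z$ it follows that
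\begin{align}
c^\dagger_\up(\alpha_{\mathbf z})c_\dn(\mathbf z)\Psi_\infty&=0,\label{r1}\\
c_\up(\alpha_{\mathbf z})c_\up(\mathbf z)\Psi_\infty&=0,\label{r2}\\
c_\up(\alpha_{\mathbf z})m(\mathbf z)\Psi_\infty&=0.\label{r3}
\end{align}

Consider the component of $\Psi_\infty$ with $k$ open-channel atoms of each spin. Fix the molecular positions and the distinct positions $\mathbf y_1,\dots,\mathbf y_k$ of the down atoms. The functions $\alpha_{\mathbf y_l}$ are linearly independent, because each diverges only at $\mathbf y_l$. By Eq.~\eqref{r1}, the up atoms are in a multiple of the Slater determinant $\alpha_{\mathbf y_1}\wedge\dots\wedge\alpha_{\mathbf y_k}$.

If $k\ge2$ and the multiple is nonzero, Eq.~\eqref{r2} requires
\[
\alpha_{\mathbf y_1}(\mathbf z)\langle\alpha_{\mathbf z},\alpha_{\mathbf y_2}\rangle=\alpha_{\mathbf y_2}(\mathbf z)\langle\alpha_{\mathbf z},\alpha_{\mathbf y_1}\rangle.
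\]
The overlaps are positive and continuous, so this fails as $\mathbf z\to\mathbf y_1$. If $k=1$ there is at least one molecule, and Eq.~\eqref{r3} forces the multiple to vanish. Only $k=0$ remains, which contradicts $\gamma_\sigma\ne0$. $\square$

\section{Reduction of the many-body problem}

Let $p_i^\dagger=\int\alpha_i\,c_\up^\dagger c_\dn^\dagger+g^{-1}\int\xi_i\,m^\dagger$ create the pair $\Phi_i$. Define a map $J$ from hard-core boson states by
\[
J\textstyle\prod_{i\in X}b_i^\dagger|0\rangle=\prod_{i\in X}p_i^\dagger|0\rangle
\]
for each set of sites $X$. Let $J'$ be the isometry built in the same way from the $\Phi_i'$.

The operator $c_\dn(\mathbf z)c_\up(\mathbf z)$ removes its atoms either from one pair or from two, as in the calculation of Ref.~\cite{Goto}. For an $N$-boson state $B$ this gives the exact identity
\begin{align}
(H-NE_*)JB&=g\textstyle\int d\mathbf z\,m^\dagger(\mathbf z)\mathcal R_{\mathbf z},\label{res}\\
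\mathcal R_{\mathbf z}={}&-\textstyle\sum_i\zeta_i(\mathbf z)\xi_i(\mathbf z)\,Jb_iB\nonumber\\
&+\textstyle\sum_{i\ne j}c^\dagger_\up(\alpha_{i\mathbf z})c^\dagger_\dn(\alpha_{j\mathbf z})\,Jb_ib_jB.\nonumber
\end{align}

\emph{Overlaps.} By Wick's theorem, a matrix element of $J^\dagger J$ is a signed sum over two bijections $\pi_\up,\pi_\dn:X\to X'$. Each term is a product of loops. A loop is $\langle\Phi_k,\Phi_i\rangle$ if $\pi_\up(i)=\pi_\dn(i)=k$. Otherwise it is a longer trace $\Tr(\alpha_k\alpha_i\alpha_{k'}\alpha_{i'}\cdots)$.

Put $\ell_i=\sum_\sigma|\pi_\sigma(i)-i|$ and $\ell=\sum_i\ell_i$. A pair with $\ell_i=0$ contributes the factor 1. Inserting the weights of Eq.~\eqref{agmon} between adjacent factors bounds the term by
\begin{equation}
\textstyle\prod_{i:\,\ell_i>0}Ce^{-\lambda S\ell_i}.\label{loop}
\end{equation}
For fixed $X$, sum this over all maps $\pi_\sigma$ into the lattice. The terms with $\ell\ge1$ have a small sum, and those with $\ell\ge3$ have a negligible sum. Row and column sums bound the operator norm, so $J^\dagger J-1$ is small. The same expansion applies to $J^\dagger J'$, and hence $J-J'$ is small.

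\emph{Matrix elements.} By Eq.~\eqref{res}, $J^\dagger(H-NE_*)J$ has the same expansion with one site $k\in X'$ marked. A marked short loop becomes $-\int\zeta_i\xi_i\xi_k$. In a marked longer loop, $\alpha_k$ is replaced by $\xi_k$. The bound \eqref{loop} still holds. A marked short loop with $k=i$ is $O(e^{-4\lambda S})$, so such terms are negligible.

Both bijections have the same image, so $\ell=1$ is impossible. There are two ways to have $\ell=2$. In the first, one pair moves from $i$ to an empty neighbor $j$, with amplitude $-t_*$, where
\[
t_*=\textstyle\int\zeta_i\xi_i\xi_j=O(e^{-2\lambda S}).
\]
In the second, two neighboring pairs exchange like atoms. By Eq.~\eqref{eta}, this term has size
\[
|\Tr(\xi_i\alpha_i\alpha_j\alpha_j)|\le\|\alpha_i\alpha_j\|_{\rm HS}\|\alpha_j\xi_i\|_{\rm HS}\le C\eta^2.
\]
Let $\mathcal T=-t_*\sum_{\langle i,j\rangle}(b_i^\dagger b_j+\mathrm{h.c.})$. We conclude that
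\begin{equation}
\|J^\dagger(H-NE_*)J-\mathcal T\|\le CN\eta^2.\label{diag}
\end{equation}

\emph{The gap.} Put $\mathcal H=H-NE_{\mathbf 0}\ge0$. Applying Eq.~\eqref{pair} to $H-\mathcal N_{\rm far}-\mathcal C_{\rm far}$ gives
\begin{equation}
\mathcal H\ge\mathcal N_{\rm far}+\mathcal C_{\rm far}-\text{small}.\label{far}
\end{equation}
Let $\vartheta(\mathbf x)$ rise linearly from 0 to 1 as the distance to the nearest well goes from $a/8$ to $a/4$. Set $\chi=\cos[\frac\pi2\min(1,\sum\vartheta)]$, where the sum runs over atoms. Then $(1-\chi)^2\le\mathcal N_{\rm far}$. The IMS formula and $\mathcal H\ge0$ give
\[
\mathcal H\ge\chi\mathcal H\chi-Ca^{-2}\mathcal N_{\rm far}.
\]
On the support of $\chi$ the wells are decoupled. Lemma 3 and the two-particle gap therefore yield
\[
\chi\mathcal H\chi\ge c\,\chi(1-J'J'^\dagger+\mathcal C_{\rm odd})\chi-\text{small},
\]
where $\mathcal C_{\rm odd}$ is the contact in wells that hold an odd number of atoms.

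Let $\Psi_\perp$ be orthogonal to the range of $J$. Then $\|J'^\dagger\Psi_\perp\|\le\|J-J'\|\|\Psi_\perp\|$. The last three displays combine to give
\begin{equation}
\langle1+\mathcal C_{\rm far}+\chi\mathcal C_{\rm odd}\chi\rangle_{\Psi_\perp}\le C\langle\mathcal H\rangle_{\Psi_\perp}.\label{gap}
\end{equation}
With Eq.~\eqref{stab} we also have $\langle\mathcal C\rangle_{\Psi_\perp}\le CN\langle\mathcal H\rangle_{\Psi_\perp}$.

\emph{Coupling across the gap.} We claim that
\begin{equation}
|\langle\Psi_\perp,HJB\rangle|^2\le CN\eta^2\|B\|^2\langle\mathcal H\rangle_{\Psi_\perp}.\label{off}
\end{equation}
The matrix element equals $\int\langle g\,m(\mathbf z)\Psi_\perp,\mathcal R_{\mathbf z}\rangle d\mathbf z$. By the bound on $\langle\mathcal C\rangle$, we may discard any part of $\mathcal R$ for which $\int\|\cdot\|^2d\mathbf z$ is negligible. By Eq.~\eqref{agmon}, this leaves only exchange terms of neighbors $i,j$ with $\mathbf z$ in cell $i$ or cell $j$. At most twelve of these contribute at any $\mathbf z$. Their total squared norm is thus at most
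\[
C\eta^2\textstyle\sum_{\langle i,j\rangle}\|b_ib_jB\|^2\le CN\eta^2\|B\|^2.
\]

For far $\mathbf z$, use the Cauchy--Schwarz inequality and the term $\mathcal C_{\rm far}$ in Eq.~\eqref{gap}. For the other $\mathbf z$, replace $J$ by $J'$, and restrict $\alpha_{i\mathbf z}$ and $\alpha_{j\mathbf z}$ to within $a/9$ of their own wells. By Eq.~\eqref{agmon}, the part removed again has negligible squared norm. In the state $m^\dagger(\mathbf z)\mathcal R_{\mathbf z}$ that remains, $\chi=1$ and the well containing $\mathbf z$ holds three atoms. The term $\chi\mathcal C_{\rm odd}\chi$ in Eq.~\eqref{gap} controls this part, which proves Eq.~\eqref{off}.

\emph{Spectrum.} Write a general state as $\Psi=JB+\Psi_\perp$, and recall that $N(E_*-E_{\mathbf 0})$ is small. Equations~\eqref{diag}, \eqref{gap}, and \eqref{off} give
\[
\langle H-NE_*\rangle_\Psi\ge\langle\mathcal T-CN\eta^2\rangle_B+c\|\Psi_\perp\|^2.
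\]
The trial states $JB$ give the matching upper bound. The error from $J^\dagger J\ne1$ is $Nt_*$ times a small quantity, and so is negligible. By the min-max principle, the lowest $\binom{L^3}N$ levels of $H$ equal those of $NE_*+\mathcal T$ to within $CN\eta^2$. All other levels exceed $NE_*+c$.

For $N=1$ there are no exchange terms, and the argument applies at each $\mathbf K$. Hence, up to negligible errors,
\begin{equation}
E_{\mathbf K}=E_*-2t_*\textstyle\sum_\mu\cos K_\mu a,\label{band}
\end{equation}
so that $\bar E=E_*$ and $t_p=t_*$ to the same accuracy. Choosing $14\delta<\varepsilon$ proves Eq.~\eqref{main} and the gap.

\section{Pair tunneling}

Take $\mathbf K$ along the first axis with $2\pi/3\le Ka\le\pi$. By Eq.~\eqref{band}, $E_{\mathbf K}-E_{\mathbf 0}$ lies between $3t_p$ and $4t_p$, up to a negligible error. It remains to estimate this difference. Normalize the Bloch eigenstates $\Phi^{\mathbf K}$ to one pair per cell. By the preceding section, near well $i$ they approach $e^{i\mathbf K\cdot\mathbf R_i}\Phi^{\rm h}$ in norm.

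\emph{Lower bound.} Let $\mathcal G_\tau(Z,Z')\ge0$ be the kernel of $e^{-\tau H_2}$, and put $f=\Phi^{\mathbf K}/\Phi^{\mathbf 0}$. Expanding the square gives
\begin{multline}
\frac{e^{\tau E_{\mathbf 0}}}{2L^3}\iint\Phi^{\mathbf 0}(Z)\,\mathcal G_\tau\,\Phi^{\mathbf 0}(Z')\,|f(Z)-f(Z')|^2\\
=1-e^{-\tau(E_{\mathbf K}-E_{\mathbf 0})}.\nonumber
\end{multline}
For each bond along the first axis, restrict $Z$ to a fixed compact region of two-atom configurations in one well, away from contact. Restrict $Z'$ to its translate in the next well. On most of this set, $\Phi^{\mathbf 0}\ge c$ and $|f(Z)-f(Z')|\ge1$. Therefore
\begin{equation}
E_{\mathbf K}-E_{\mathbf 0}\ge c\,\tau^{-1}e^{\tau E_{\mathbf 0}}\inf\mathcal G_\tau(Z,Z').\label{low}
\end{equation}

Choose $\tau=2\ln a+C$. The interchannel coupling only increases the kernel, so $\mathcal G_\tau\ge G_\tau\otimes G_\tau\ge ct^2$ by Lemma 1(ii). This gives $t_p\ge t^2a^{-2\beta-o(1)}$.

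For a second bound, let $\mathbf R$ and $\mathbf r$ be the center-of-mass and relative coordinates. Since $V_1''\le1$,
\[
V(\mathbf x)+V(\mathbf y)\le2V(\mathbf R)+r^2/4.
\]
We use the right side as the potential and add a hard wall at a large fixed $r$. Both changes decrease $\mathcal G_\tau$, and the new problem separates. Its relative part contributes at least $ce^{(\beta-\delta)\tau}$, where $\delta\to0$ as the wall recedes. Its center-of-mass part is the single-atom problem with $a$ replaced by $\sqrt2a$. By Lemma 1(ii), it contributes at least $cae^{-2S}\asymp t^2/a$. Equation~\eqref{low} now gives $t_p\ge t^2a^{-1-o(1)}$. Together, the two estimates prove the lower bound in Eq.~\eqref{tp}.

\emph{The contact amplitude under the barrier.} For the upper bound we first show that, for each small $\delta>0$,
\begin{equation}
\xi^{\mathbf 0}(\mathbf z)\le Ca^{6\delta}\textstyle\prod_\mu u(z_\mu)^2.\label{xi0}
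\end{equation}
Let $0\le\theta\le1$ be a smooth, even, periodic function that equals 1 within $R/2$ of a well and vanishes beyond $R$, with $|\theta''|\le C/R^2$. Here $R$ is large and fixed. Let $\tilde u$ be the periodic ground state of $h_1+\delta\theta$. Its energy $\delta'$ obeys $\delta(1-C/R^2)\le\delta'\le\delta$. The estimate that gave Eq.~\eqref{wkb} also gives $\tilde u\le Cv^\delta u$.

The function $w=\tilde u'/\tilde u$ solves $w'+w^2=2(V_1+\delta\theta-e_1-\delta')$. Differentiate this equation twice and evaluate it at a minimum of $w'$. The result is $w'^2\le\sup(V_1''+\delta\theta'')$ at that point. Hence, everywhere,
\begin{equation}
w'\ge-1-C\delta/R^2.\label{ric}
\end{equation}

The harmonic relative wave function is $e^{-r^2/4}F(r)$, where $F\propto U(\beta/2,3/2,r^2/2)$ and $U$ is Tricomi's function. We normalize $F\sim1/4\pi r$ at the origin. The function $F$ is positive and decreasing, obeys $r|F'|\le CF$, and solves $(-\nabla^2+\mathbf r\cdot\nabla+\beta)F=0$. To define it on the torus, switch off $F'$ smoothly between $r=a$ and $r=6a/5$. The left side of the last equation is then at least $-CF/a^2$.

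Define $\tilde\Phi$ by $\tilde\alpha=\tilde u(\mathbf x)\tilde u(\mathbf y)F(r)$ and $\tilde\xi=\tilde u(\mathbf z)^2$, where $\tilde u(\mathbf x)=\prod_\mu\tilde u(x_\mu)$. Let $\Sigma$ be the sum of $\delta'-\delta\theta$ over the six coordinates. Direct differentiation shows that, in the open channel, $(H_2+\beta)\tilde\Phi/\tilde\Phi$ is at least
\[
\Sigma-[\mathbf w(\mathbf x)-\mathbf w(\mathbf y)+\mathbf r]\cdot\nabla F/F-C/a^2.
\]
In the closed channel, by Eq.~\eqref{beta}, it equals
\[
\Sigma+\tfrac12\textstyle\sum_\mu[w'(z_\mu)+1].
\]
For $r_B=0$, the contact boundary condition holds exactly instead.

By Eq.~\eqref{ric}, both expressions exceed $\delta/2$ if some coordinate is more than $R$ from a well. If the atoms are near two different wells, the derivatives of $F$ are $O(F/a)$ and the ratio is $\Sigma+\beta+O(1/a)$. Since $E_{\mathbf 0}=-\beta+o(1)$, we have $(H_2-E_{\mathbf 0})\tilde\Phi>0$ except where both atoms are near the same well.

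In that remaining region, $\xi^{\mathbf 0}\le C$ by the argument of Lemma 2. The analog of Eq.~\eqref{alpha} then gives $\alpha^{\mathbf 0}\le C(1+1/r)$, so $\Phi^{\mathbf 0}\le C\tilde\Phi$ there. The maximum principle extends this inequality to all configurations, which proves Eq.~\eqref{xi0}.

\emph{Upper bound.} Now let $f(z_1)$ equal $e^{i\mathbf K\cdot\mathbf R_i}$ on cell $i$, interpolated linearly within $1/a$ of each barrier top. As a trial state of quasimomentum $\mathbf K$, take the contact amplitude $f\xi^{\mathbf 0}$, with the open-channel part given by Eq.~\eqref{alpha} at energy $E_{\mathbf 0}$. Its squared norm is $L^3[1+o(1)]$. In its energy, subtract the eigenvalue equation for $\xi^{\mathbf 0}$ tested against $|f|^2\xi^{\mathbf 0}$. This removes the divergent diagonal terms and leaves
\begin{multline}
E_{\mathbf K}-E_{\mathbf 0}\le\frac{C}{L^3}\Big[r_B\!\int(\xi^{\mathbf 0})^2|f'|^2+\int_0^\infty\!d\tau\,e^{\tau E_{\mathbf 0}}\\
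\times\iint G_\tau(\mathbf x,\mathbf y)^2\xi^{\mathbf 0}(\mathbf x)\xi^{\mathbf 0}(\mathbf y)|f(x_1)-f(y_1)|^2\Big].\label{var}
\end{multline}
In the interpolation layers, $u^2\asymp t/a$. By Eq.~\eqref{xi0}, the first term contributes at most $Ca^{12\delta}t^2/a$.

After Eq.~\eqref{xi0} is inserted, the second term factorizes in terms of $P_\tau(x,y)=u(x)q_\tau(x,y)u(y)$. By Lemma 1(i), each transverse direction gives at most $C(1+\tau^{-1/2})$ per period. Along the first axis, again per period,
\begin{align}
\textstyle\iint P_\tau|f(x)-f(y)|^2&=2\langle fu,(1-e^{-\tau h_1})fu\rangle\nonumber\\
&\le\tau\textstyle\int u^2|f'|^2\le C\tau t.\label{dir}
\end{align}

We bound the other factor of $P_\tau$ pointwise. If $f(x)\ne f(y)$, then after a translation and relabeling, $x\le a/2+1/a$ and $y\ge a/2-1/a$. For $0<s\le1/2$, Lemma 1(i) and Eq.~\eqref{wkb} give
\begin{align*}
P_\tau(x,y)&\le C(1+\tau^{-1/2})e^{s\tau}\frac{u(x)}{\psi_s(x)}\,u(y)\psi_s(y)\\
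&\le C(1+\tau^{-1/2})e^{s\tau}ta^{-2s}\,v(x)^sv(y)^{s-1}.
\end{align*}
Reflection about the barrier top exchanges $v(x)$ and $v(y)$. The geometric mean of the two bounds contains the factor $[v(x)v(y)]^{s-1/2}\le1$. Hence
\[
P_\tau\le C(1+\tau^{-1/2})e^{s\tau}ta^{-2s},
\]
and periodic images again add a geometric series.

Choose $s=\min(\beta-\delta,1/2)$. With Eq.~\eqref{dir}, the second term of Eq.~\eqref{var} is at most
\[
Ca^{12\delta}t^2a^{-2s}\textstyle\int_0^\infty d\tau\,\tau(1+\tau^{-3/2})e^{(E_{\mathbf 0}+s)\tau}.
\]
The integral is bounded for large $a$. Since $\delta$ is arbitrary, this proves the upper bound in Eq.~\eqref{tp} and completes the proof of the theorem. $\square$

\end{document}
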